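\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Optimal Rates in the Almost Sure Invariance Principle for Beta-Mixing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Shannon-McMillan-Breiman theorem, the information function $I_n$ of an ergodic system grows like $nh$, where $h$ is the entropy. For $\beta$-mixing measures and every $r>2$ we approximate $I_n-nh$ by a Brownian motion with almost sure error $o(n^{1/r})$, under a sharp condition on the mixing rate and the partition. For finite partitions the condition is $\sum k^{r-2}\beta(k)<\infty$. Its case $r=2$ gives the central limit theorem and the law of the iterated logarithm. No Gibbs-type property is assumed. The same rate is obtained for recurrence times and for partial sums of $\beta$-mixing sequences.
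\end{abstract}

\section{Introduction}

Consider a measure preserving map $T$ of a probability space $(\Omega,\mu)$ and a finite or countable partition $\A$. Write $A_n(x)$ for the atom of $\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ containing $x$, and $I_n(x)=-\log\mu(A_n(x))$ for the information function. If $\mu$ is ergodic and $H(\A)<\infty$, then $I_n/n$ tends almost surely to the entropy $h=\lim H(\A^n)/n$. We ask how closely $I_n-nh$ can be followed by a Brownian motion.

Ibragimov~\cite{Ibr} proved the central limit theorem (CLT) for $I_n$, and Philipp and Stout~\cite{PS} the almost sure invariance principle (ASIP) with error $\O(n^{1/2-\delta})$, $\delta<\frac1{294}$. Both assume strong mixing and a Gibbs-type condition, namely a rate of convergence for the conditional probabilities given longer and longer pasts. Under such assumptions the ASIP was extended to recurrence times by Kontoyiannis~\cite{Kon} and to conditional information by Gavalakis and Kontoyiannis~\cite{GK}. Haydn~\cite{Hay12,Hay13} dispensed with the Gibbs-type condition by assuming $\beta$-mixing. The main theorem of~\cite{Hay13} gives the error $\O(n^{3/8})$ when $I_1$ has a moment of order $w>5$ and $\beta(k)=\O(k^{-p})$ with $p>7+\frac{30}{w-5}$. The refinements stated there have $\delta<\frac13$.

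Here we find the exact range. The ASIP holds as soon as $w>2$ and $p>\frac w{w-2}$, with every
$$
\delta<\frac12-\frac{w+p}{w(p+1)},
$$
and neither the bound on $p$ nor the bound on $\delta$ can be relaxed. This follows from a theorem with error $o(n^{1/r})$ for every $r>2$, the rate which Koml\'os, Major and Tusn\'ady~\cite{KMT} and Major~\cite{Maj} obtained for independent sums.

To our knowledge this rate is new even for ordinary sums of $\beta$-mixing sequences. Under the strong mixing version of our hypothesis it was reached up to logarithms by Merlev\`ede and Rio~\cite{MR} for $r\le3$, and for bounded variables by Dedecker, Merlev\`ede and Rio~\cite{DeMR} for $r\le4$. The known errors below $n^{1/4}$ rely on further structure, such as a representation by independent innovations~\cite{BLW}, regeneration~\cite{MR15} or a Young tower~\cite{CDKM}.

We use a multiscale construction. When approximations on many blocks are concatenated, the errors at the ends of the blocks add up. We turn each of them into a drift on the later blocks. This changes the law of the Brownian motion only slightly, and Gaussian isoperimetry restores the law by a small displacement of the path. The construction needs only approximate additivity, which is why it applies to $I_n$.

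Section~\ref{results} contains the statements, the examples showing optimality, and the application to recurrence times. Section~\ref{variance} treats the variance, the case $r=2$ and a maximal inequality. The Brownian motion is constructed in Section~\ref{proof}.

\section{Main results}\label{results}

Let $X_k(x)$ be the atom of $\A$ containing $T^kx$. We extend $(X_k)$ to a two-sided stationary sequence, with probability $\P$ and shift $T$, and put $\F_k=\sigma(X_j:j<k)$. The probability space is enlarged whenever a coupling requires it. Brownian motions are standard. ``Outside probability $\eps$'' means outside an event of probability at most $\eps$.

\subsection{Mixing}

We normalise the $\beta$-mixing coefficients as
$$
\beta(k)=\frac12\sup_{n,m}\sum_{B\in\A^n,\ C\in T^{-n-k}\A^m}|\mu(B\cap C)-\mu(B)\mu(C)|.
$$
This is the total variation distance between the joint law of $(X_j)_{j<0}$ and $(X_j)_{j\ge k}$ and the product of their laws. Put $K_w(\A)=\sum_{A\in\A}\mu(A)|\log\mu(A)|^w$. For a random variable $Z$ let $Q_Z(u)=\inf\{t\ge0:\P(|Z|>t)\le u\}$, and put $Q=Q_{1+I_1}$.

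\begin{definition}
For $r\ge2$, condition $(C_r)$ is
$$
\int_0^1Q^r(u)\,du+\sum_{k\ge1}k^{r-2}\int_0^{\beta(k)}Q^r(u)\,du<\infty .
$$
\end{definition}

\noindent Conditions of this form come from the theory of mixing sums~\cite{DoMR,Rio,MR}. For finite $\A$, $(C_r)$ says that $\sum k^{r-2}\beta(k)<\infty$. Since $Q\ge1$, it always implies $(C_2)$, ergodicity, and $\beta(k)=\O(k^{1-r})$.

We use three coupling theorems of Berbee~\cite{Ber} and Goldstein~\cite{Gol}; see also~\cite[Chapter 5]{Rio}. All variables take values in Polish spaces.
\begin{itemize}
\item[(B1)] If the joint law of $(Z,Y)$ is within $\eps$ of the product law in total variation, then from $(Z,Y)$ and an independent uniform variable one can construct a copy $Y^*$ of $Y$, independent of $Z$, with $\P(Y\ne Y^*)\le\eps$.
\item[(B2)] There is a copy $(X_j^*)_{j\ge0}$ of $(X_j)_{j\ge0}$, independent of $\F_0$, such that for all $k\ge1$, $\P(X_j\ne X_j^*\text{ for some }j\ge k)\le\beta(k)$.
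\item[(B3)] Two random sequences whose laws agree on the tail $\sigma$-algebra can be coupled so that almost surely they eventually coincide.
\end{itemize}

\subsection{Results}

\begin{theorem}\label{main}
Assume $(C_r)$ for some $r\ge2$. Then $\sigma^2=\lim_n\frac1n\operatorname{Var}(I_n)$ exists and is finite, and the following hold.

\noindent (i) $I_n-nh$ satisfies the CLT and the weak invariance principle with variance $\sigma^2$. There is a Brownian motion $B$ with $I_n=nh+\sigma B(n)+o(\sqrt{n\log\log n})$ almost surely, so the law of the iterated logarithm holds.

\noindent (ii) If $r>2$, there is a Brownian motion $B$ with
$$
I_n=nh+\sigma B(n)+o(n^{1/r})\qquad\text{almost surely.}
$$
\end{theorem}

In the next statement $w=\infty$ means that $\A$ is finite.

\begin{corollary}\label{poly}
Let $2<w\le\infty$, $p>\frac w{w-2}$ and $\delta^*=\frac12-\frac{w+p}{w(p+1)}$. If $K_w(\A)<\infty$ and $\beta(k)=\O(k^{-p})$, then for every $\delta<\delta^*$ there is a Brownian motion $B$ with
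$$
I_n=nh+\sigma B(n)+\O(n^{1/2-\delta})\qquad\text{almost surely.}
$$
For all such $w,p$ this can fail at $\delta=\delta^*$. For $p=\frac w{w-2}$ even the law of the iterated logarithm can fail.
\end{corollary}

\noindent Under the hypotheses of~\cite{Hay13} one has $\delta^*>\frac3{10}$, so the error $\O(n^{3/8})$ becomes $o(n^{1/5})$ or better. For finite partitions we need $p>1$ in place of $p>7$, and $\delta^*=\frac12-\frac1{p+1}$. If moreover $\beta$ decays superpolynomially, every error $o(n^\eps)$ is attained. We do not determine the best subpolynomial error for exponential mixing.

The proof also applies to partial sums.

\begin{theorem}\label{sums}
Let $(X_k)$ be a stationary sequence of centred real random variables. Suppose that its $\beta$-mixing coefficients and $Q=Q_{1+|X_0|}$ satisfy $(C_r)$ for some $r>2$. Then $\sigma^2=\lim\frac1n\operatorname{Var}(\sum_{k=0}^{n-1}X_k)$ exists, and there is a Brownian motion $B$ with $\sum_{k=0}^{n-1}X_k=\sigma B(n)+o(n^{1/r})$ almost surely.
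\end{theorem}

\subsection{Examples}

{\bf (I) Coin tossing.} For Bernoulli measures $(C_r)$ reduces to $K_r(\A)<\infty$, which is necessary for the error $o(n^{1/r})$ by~\cite{Bre}. In particular the range $\delta<\frac13$ stated in~\cite[Corollary 3(ii)]{Hay13} cannot hold in general when $w<6$. If instead $X_k$ is the length of the current run of heads of a fair coin, then $I_n=I_1+(n-1)\log2$. So $\sigma=0$ can occur for infinite partitions, contrary to a statement in~\cite{Hay13}. Theorem~\ref{main} includes this case.

\medskip
\noindent{\bf (II) Renewal measures.} When $\beta(k)\asymp k^{-p}$, condition $(C_r)$ is equivalent to $\int_0^1u^{-(r-1)/p}Q^r(u)\,du<\infty$. This cannot be weakened. Related examples for sums appear in~\cite{DoMR,Rio}.

\begin{proposition}\label{sharp}
Let $r\ge2$ and $p>0$. Let $Q_0:(0,1]\to[1,\infty)$ be nonincreasing, integrable, and either bounded or at least $\log(1/u)$. Suppose $\int_0^1u^{-(r-1)/p}Q_0^r(u)\,du=\infty$. Then there is a system with $\beta(k)=\O(k^{-p})$ and $Q(u)\le CQ_0(u/C)$, and with $\A$ finite if $Q_0$ is bounded, such that:

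\noindent (i) if $r=2$, then $\limsup|I_n-nh|/\sqrt{n\log\log n}=\infty$ almost surely;

\noindent (ii) if $r>2$, then $\limsup n^{-1/r}|I_n-nh-sB(n)|=\infty$ almost surely, for every $s\ge0$ and every Brownian motion $B$.
\end{proposition}

\begin{proof}
Put $a_k=Q_0(k^{-p})$ and $N_k=\lceil e^{a_k}\rceil$. Take the stationary concatenation of independent words of the following form. The length $\tau$ has $\P(\tau=k)=ck^{-p-2}$ for $k\ge2$. The first letter is a marker $*$. According to a fair coin, the other letters are either all $0$, or independent and uniform in $\{1,\dots,N_\tau\}$.

The length $\hat\tau$ of the word covering the origin has $\P(\hat\tau>k)=\O(k^{-p})$. An aperiodic renewal process with $\P(\tau>k)=\O(k^{-p-1})$, started at a renewal and observed from time $k$ on, is within $\O(k^{-p})$ of the stationary one in total variation (a special case of~\cite[Theorem 2]{You}). Conditioning on the first marker after the origin gives $\beta(k)=\O(k^{-p})$. If $Q_0$ is bounded, the alphabet is finite. Otherwise $I_1\le C+(p+2)\log\hat\tau+\log N_{\hat\tau}\le Ca_{\hat\tau}$, which gives the bound on $Q$.

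Let $n_0<n_1<\cdots$ be the positive integers with $X_{n_j-1}=*$, and $\tau_j=n_j-n_{j-1}$. Then $n_j=\O(j)$ almost surely. The increments $Z_j$ of $I_n-nh$ between $n_{j-1}$ and $n_j$ are i.i.d. Given $\tau_j=k$, the two values of $Z_j$ differ by $(k-1)\log N_k\ge ka_k/2$. So $|Z_j|\ge ka_k/4$ with conditional probability at least $\frac12$. The divergence of the integral gives $\E(\tau a_\tau)^r=\infty$.

For $r=2$ we get $\E Z_j^2=\infty$, and (i) is Strassen's converse to the law of the iterated logarithm~\cite{Str66}. For $r>2$ and any $M$, Borel-Cantelli gives $|Z_j|\ge\tau_ja_{\tau_j}/4\ge Mj^{1/r}$ infinitely often. On the other hand, almost surely $|B(n)-B(m)|=\O(\sqrt{(n-m)\log n})$ uniformly in $1\le m<n$. Hence $s|B(n_j)-B(n_{j-1})|\le\tau_j/8+\O(\log j)$, and (ii) follows.
\end{proof}

\noindent{\bf (III) Random rotations.} Strong mixing cannot replace $\beta$-mixing in Theorem~\ref{main}.

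\begin{proposition}
There is a stationary process on $12$ symbols, strongly mixing at an exponential rate, for which $\limsup_n\P(I_n-nh>n^{3/4})=1$.
\end{proposition}

\begin{proof}
By~\cite{LPS} there are three rotations of the sphere which generate a free group, such that averaging over them and their inverses has norm $\sqrt5/3$ on the mean zero functions in $L^2$. Let $s_0,s_1,\dots$ be independent uniform choices among these six rotations. Let $Y_0$ be an independent uniform point and $Y_{k+1}=s_kY_k$. For a Borel set $A$ put $X_k=(s_k,\one_A(Y_k))$. The strong mixing coefficients are at most $(\sqrt5/3)^k$.

We have $I_n=n\log6+J_n^A$, where $\exp(-J_n^A)$ is the normalised area of the starting points which, under the same rotations, produce the same $n$ symbols. If $A$ is a finite union of caps, there are $\O(n^2)$ such classes of positive area, so $h=\log6$. By continuity of entropy in the partition, $h=\log 6$ for every $A$.

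The sets $\mathcal U_N=\{A:\P(J_n^A>n^{3/4})>1-\frac1N\text{ for some }n\ge N\}$ are open in the measure algebra. By Baire's theorem it suffices to show that they are dense. We use a random perturbation, in the spirit of~\cite{AW}. Given $A_0$, $\eps<\frac12$ and $n$, divide the sphere into small cells, and form $A$ by complementing $A_0$ on each cell independently with probability $\eps$.

Let $E_n$ be the event that the products $s_{k-1}\cdots s_0$, $k<n$, take at least $n/2$ values. The walk on the free group has speed $\frac23$, so $\P(E_n)\to1$. Now $\E(\one_{E_n}e^{-J_n^A})$ is the probability that $E_n$ occurs and two independent starting points produce the same symbols. The images of these two points under distinct rotations are almost surely all distinct. So for small enough cells the average of this probability over $A$ is at most $2(1-\eps)^{n/2}$. By Markov's inequality, some $A$ within $3\eps$ of $A_0$ has
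$$
\P(J_n^A\le n^{3/4})\le\P(E_n^c)+6e^{n^{3/4}}(1-\eps)^{n/2}.
$$
This is less than $1/N$ if $n$ was chosen large.
\end{proof}

\subsection{Recurrence time}

Let $R_n(x)=\min\{k\ge1:T^kx\in A_n(x)\}$. The following comparison is modelled on~\cite{Kon}, but needs none of the Gibbs-type assumptions made for recurrence times in~\cite{Kon,Hay13}.

\begin{theorem}
If $H(\A)<\infty$, $h>0$ and $\sum_j\beta(2^j)<\infty$, then $\log R_n=I_n+\O(\log n)$ almost surely. In particular, under $(C_r)$ and $h>0$, parts (i) and (ii) of Theorem~\ref{main} hold with $\log R_n$ in place of $I_n$.
\end{theorem}

\begin{proof}
Kac's lemma gives $\P(R_n>n^2e^{I_n})\le n^{-2}$, which proves the upper bound.

For $N=2^j$ consider the event that $T^kx\in A_n(x)$ for some $n\in[N,2N)$ and $k\in[3N,N^{-2}e^{I_n}]$. Its probability would be at most $1/N$ if $(X_i)_{i<2N}$ and $(X_i)_{i\ge3N}$ were independent, so it is at most $1/N+\beta(N)$. Thus almost surely, for large $n$, there is no return to $A_n(x)$ at a time in $[3n,n^{-2}e^{I_n}]$.

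It remains to exclude $R_n<3n$. In that case the first $n+R_n$ symbols have period $R_n$. So with $m=\lfloor n/6\rfloor$ there is a return to $A_m(x)$ at a time in $[n/2,3n]$. Since $I_m/m\to h>0$, this interval lies in $[3m,m^{-2}e^{I_m}]$ for large $n$, a contradiction.
\end{proof}

\section{Variance and maximal inequalities}\label{variance}

From now on we assume $(C_r)$. Constants $C,c$ may change from line to line, and may depend on $r$ and on the process unless they are called absolute.

\subsection{The information function}

For finite $U\subset\mathbb Z$ let $I(U)$ be minus the logarithm of the probability of the observed word $(X_i)_{i\in U}$. It increases with $U$. For disjoint sets $U_j$, summing over words gives
\begin{equation}\label{sub}
\E\exp\Big(I\big(\textstyle\bigcup_jU_j\big)-\sum_jI(U_j)\Big)\le1 .
\end{equation}
Put $\phi_i=1+I(\{i\})$, and for $a\le b\le c$ put
$$
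F(a,b)=I([a,b))-(b-a)h,\qquad D(a,b,c)=F(a,b)+F(b,c)-F(a,c).
$$
We call $D(a,b,c)$ a \emph{defect at} $b$. Note that $F(0,n)=I_n-nh$.

We first choose a gap length adapted to a large threshold $y$. Let
$$
\bar Q(u)=\frac1u\int_0^uQ,\qquad q(u)=\min\{k\ge1:\beta(k)\le u\},\qquad\Lambda=q\bar Q ,
$$
with right limits as the values at $0$. We have $q(u)^{r-1}\le1+C\sum_kk^{r-2}\one_{u<\beta(k)}$, and $\int_0^b\bar Q^r\le C\int_0^bQ^r$ by Hardy's inequality. So $(C_r)$ gives $\int_0^1\Lambda^{r-1}Q<\infty$. Define
$$
u_y=\operatorname{Leb}\{\Lambda>y\},\qquad k_y=\lfloor y/\bar Q(u_y)\rfloor,\qquad\Psi_0(y)=\frac1y\int_{\{\Lambda>y\}}Q .
$$
Then $u_y\le Cy^{1-r}$ and $\sum_{j\ge0}2^{jr}\Psi_0(2^j)<\infty$. Since $\Lambda$ is nonincreasing and right continuous, $\Lambda(u_y)\le y$. Hence $q(u_y)\le k_y\le y$ and
\begin{equation}\label{gap}
\beta(k_y)\le u_y,\qquad\frac{u_y}{k_y}\le2\Psi_0(y),\qquad\P\Big(\sum_{0\le i<k_y}\phi_i>y\Big)\le u_y .
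\end{equation}
For the last inequality, note that on any event of probability $v>u_y$ the sum has conditional mean at most $k_y\bar Q(v)\le y$.

By \eqref{sub} and \eqref{gap}, for any $N$ given values of $c\ge0$ we have, outside probability $u_y+Ne^{-y}$,
\begin{equation}\label{erase}
0\le I([0,c))-I([k_y,c))\le2y ,
\end{equation}
where $[k_y,c)$ is empty if $c\le k_y$. The next lemma takes the place of the moment estimates for separated blocks in~\cite{Hay12,Hay13}.

\begin{lemma}\label{cut}
For large $y$ and any set $\mathcal S$ of $N$ pairs $(a,c)$ with $a\le0\le c$,
$$
\P\Big(\max_{\mathcal S}|D(a,0,c)|>3y\Big)\le2u_y+3Ne^{-y}.
$$
\end{lemma}

\begin{proof}
By \eqref{sub}, all these defects are at least $-y$ outside probability $Ne^{-y}$. Put $U=[a,0)$ and $V=[k_y,c)$. Under the product of the laws of $(X_i)_{i<0}$ and $(X_i)_{i\ge k_y}$, the function $\exp(I(U)+I(V)-I(U\cup V))$ has mean one. Hence outside probability $\beta(k_y)+Ne^{-y}$, for all pairs in $\mathcal S$,
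$$
I([a,c))\ge I(U\cup V)\ge I(U)+I(V)-y .
$$
Together with \eqref{erase} this gives $D(a,0,c)\le3y$.
\end{proof}

\subsection{The variance}

We use a martingale approximation in the manner of Gordin~\cite{Gor} and of Dedecker and Rio~\cite{DR}.

\begin{proposition}\label{mart}
There is a martingale $M_n$, $M_0=0$, with stationary ergodic increments in $L^2$, such that $F(0,n)-M_n$ is bounded in $L^{r-1}$ and is $o(\sqrt n)$ both almost surely and in $L^2$. Moreover, for large $y$ and all $n$,
\begin{equation}\label{weakmax}
\P\Big(\max_{t\le n}|F(0,t)|>y\Big)\le C(y^{-1}+ny^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
Put $\tilde\Lambda(v)=\Lambda(v)+\log(1/v)$, so that $\tilde\Lambda^{r-1}$ and $Q\tilde\Lambda$ are integrable. Call a family of variables $Z$ \emph{controlled} if $\int_0^vQ_Z\le C\int_0^v\tilde\Lambda$ for all $v$, with one constant $C$. We use the standard properties of this majorisation. It is preserved by finite sums, averages, conditional expectations and weak $L^1$ limits. A controlled family is uniformly integrable and bounded in $L^{r-1}$. If $Z$ is controlled and $\int_0^vQ_Y\le C\int_0^vQ$ for all $v$, then the Hardy-Littlewood inequality gives, for every event $A$,
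\begin{equation}\label{product}
\E(|YZ|\one_A)\le C\int_0^{\P(A)}Q\tilde\Lambda .
\end{equation}
So such products are uniformly integrable. Finally, if $\P(|Z|>3y)\le3u_y+3e^{-y}$ for large $y$, then $Q_Z(v)\le3\tilde\Lambda(v/6)+C$, and $Z$ is controlled.

\smallskip\noindent{\bf (I) Decomposition.}
Let $f=-\log\P(X_0|\F_0)$ be the conditional information of $X_0$, so that $\E f=h$. Since $\E(e^{f-I_1}|\F_0)\le1$, we have $f\in L^2$ and $0\le\E(f|\F_0)\le\E(\phi_0|\F_0)$. Put
$$
\bar f=f-h,\qquad\hat f_k=\E(\bar f|\F_0)\circ T^k,\qquad S_n=\sum_{k=0}^{n-1}\bar f\circ T^k .
$$
Both $\hat f_k$ and $\phi_k$ can serve as $Y$ in \eqref{product}. By martingale convergence,
$$
D_n:=F(0,n)-S_n=\lim_{a\to-\infty}D(a,0,n).
$$
Lemma~\ref{cut} and Fatou's lemma show that $(D_n)$ is controlled and that
\begin{equation}\label{Dmax}
\P\Big(\max_{t\le n}|D_t|>3y\Big)\le2u_y+3ne^{-y}.
\end{equation}

Let $F^*$ be computed from the copy $X^*$ in (B2). Applying \eqref{erase} to both sequences gives $|F(0,n)-F^*(0,n)|\le2y$ outside probability $3u_y+2e^{-y}$. Therefore the family
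$$
g^{(n)}:=\E(S_n|\F_0)=\E\big(F(0,n)-F^*(0,n)-D_n\,\big|\,\F_0\big)+\E D_n
$$
is controlled. Let $g$ be a weak $L^1$ limit point of its Ces\`aro means, and $g_k=g\circ T^k$. From $g^{(n+1)}=\E(\bar f+g^{(n)}\circ T|\F_0)$ we get $g=\E(\bar f+g_1|\F_0)$. So $M_n=S_n+g_n-g_0$ is a martingale with stationary ergodic increments, and
$$
F(0,n)-M_n=g_0-g_n+D_n
$$
is controlled, hence bounded in $L^{r-1}$.

\smallskip\noindent{\bf (II) Estimates in $L^2$.}
Let $\Phi$ be a convex function with $\Phi'(z)=\max(-t,\min(z,t))$. By stationarity,
$$
\E\big(\Phi(g_n)-\Phi(g_0)-\Phi'(g_0)(g_n-g_0)\big)=\E\Big(\Phi'(g_0)\sum_{k=0}^{n-1}\hat f_k\Big).
$$
The integrand on the left is nonnegative. Letting $t\to\infty$, Fatou's lemma gives $\frac12\E(g_n-g_0)^2\le\E|g_0\sum_{k=0}^{n-1}\hat f_k|$. By \eqref{product} and the ergodic theorem this is finite and $o(n)$. In particular $M_1\in L^2$.

By \eqref{sub}, $\E e^{-D_n}\le1$ and $D_n\le I_n\le\sum_{i=0}^{n-1}\phi_i+\zeta_n$, where $\zeta_n\ge0$ and $\P(\zeta_n>t)\le e^{-t}$. Thus $(D_n^+)^2\le2D_n^+\sum_{i=0}^{n-1}\phi_i+\zeta_n^2$, and $D_n^2/n$ is uniformly integrable by \eqref{product}. It tends to zero in probability, so $\E D_n^2=o(n)$.

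\smallskip\noindent{\bf (III) Maximal estimates.}
Since $\E(g_{k+1}|\F_k)=g_k-\hat f_k$, convexity shows that
$$
(|g_k|-y)^++\sum_{i=0}^{k-1}|\hat f_i|\one_{|g_i|>y}
$$
is a nonnegative submartingale. By Doob's inequality,
\begin{equation}\label{gmax}
\P\Big(\max_{0\le k\le n}|g_k|>2y\Big)\le y^{-1}\big(\E|g|+n\,\E(|\hat f_0|\one_{|g|>y})\big).
\end{equation}
As $\E|\hat f_0g|<\infty$, this is summable along $n=4^j$, $y=\eps2^j$. So $g_n=o(\sqrt n)$ almost surely. Likewise \eqref{Dmax} with $n=2^j$ and $y=n^{1/4}$ gives $D_n=\O(n^{1/4})$. Finally \eqref{weakmax} follows from \eqref{Dmax}, \eqref{gmax} and Doob's inequality for $M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Proposition~\ref{mart} gives $\frac1n\operatorname{Var}(I_n)\to\sigma^2:=\E M_1^2$. A martingale with stationary ergodic $L^2$ increments satisfies the weak invariance principle and the ASIP with error $o(\sqrt{n\log\log n})$; see~\cite{HH,Berger}. Both pass to $F(0,n)=M_n+o(\sqrt n)$.
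\end{proof}

\subsection{Large fluctuations}

\begin{proposition}\label{fluct}
There are a constant $C_0\ge3$ and a nonincreasing function $\Psi$ with $\sum_{j\ge0}2^{jr}\Psi(2^j)<\infty$ such that, for large $y$ and $y\le L\le y^{3/2}$,
$$
\P\Big(\max_{t\le L}|F(0,t)|>C_0y\Big)\le L\Psi(y).
$$
\end{proposition}

\begin{proof}
We adapt the stopping argument of Hoffmann-J\o rgensen~\cite{HJ}. Put $k=k_y$ and $N=\lceil L/k\rceil$, and divide $[0,Nk)$ into cells $[ik,(i+1)k)$. Note that $hk\le\bar Q(u_y)k\le y$. By Lemma~\ref{cut} and \eqref{erase}, the following hold outside probability $CN(u_y+L^2e^{-y})$. All defects within $[0,Nk]$ at multiples of $k$ have modulus at most $3y$, and $|F|\le2y$ on every initial segment of every cell.

Put $\tau_0=-1$, and let $\tau_{j+1}$ be the least $i>\tau_j+1$ with $|F((\tau_j+1)k,ik)|>y$. By \eqref{weakmax}, $\theta:=\P(\max_{t\le2L}|F(0,t)|>y)\le Cy^{-1/2}$. The event $\{\tau_j=i\}$ lies in $\F_{ik}$, and the next search starts at $(i+1)k$. Hence
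$$
\P(\tau_{j+1}\le N)\le\theta\,\P(\tau_j\le N)+N\beta(k),
$$
and so $\P(\tau_j\le N)\le\theta^j+jNu_y$.

Take $j=\lceil2r+2\rceil$. If $\tau_j>N$ and the bounds of the first paragraph hold, then every interval $[0,t)$ with $t\le L$ splits at multiples of $k$ into at most $3j$ pieces on which $|F|\le2y$. Adding the defects gives $|F(0,t)|\le15jy$. By \eqref{gap} the total exceptional probability is at most $CL(\Psi_0(y)+y^{-r-1})$.
\end{proof}

\section{Proof of the ASIP (Theorem~\ref{main})}\label{proof}

We first show how to concatenate Brownian approximations, and then iterate this a bounded number of times. Up to and including Proposition~\ref{array}, constants are absolute, $K$ is a sufficiently large integer and $\lambda=\log K$. An event is \emph{rare} if its probability is at most $e^{-c\lambda^2}$.

\begin{lemma}\label{transport}
Let $\gamma$ be the law $N(0,v)$, or the law of the Brownian bridge on $[0,v]$ with the supremum norm. Let $\nu$ be a probability measure with $|\nu(A)-\gamma(A)|\le\vartheta\gamma(A)+\eps$ for all Borel sets $A$, where $\vartheta\le\frac14$. Then $\nu$ and $\gamma$ can be coupled at distance at most $4\vartheta\sqrt v$ outside probability $\eps$.
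\end{lemma}

\begin{proof}
Put $m=\min(\gamma(A),1-\gamma(A))$. The hypothesis for $A$ and $A^c$ gives $\nu(A)\le\gamma(A)+\vartheta m+\eps$. Let $A^\delta$ be the closed $\delta$-neighbourhood of $A$, and $\mathcal N$ the normal distribution function. The Cameron-Martin unit ball has norm at most $\sqrt v$. So for $0\le t\le1$, the Gaussian isoperimetric inequality~\cite{Bor} and the bound $\mathcal N'\ge\sqrt{2/\pi}\min(\mathcal N,1-\mathcal N)$ give
$$
\gamma(A^{t\sqrt v})\ge\mathcal N\big(\mathcal N^{-1}(\gamma(A))+t\big)\ge\gamma(A)+tm/4 .
$$
Thus $\nu(A)\le\gamma(A^{4\vartheta\sqrt v})+\eps$ for all closed $A$. By Strassen's theorem~\cite{Str65} this is equivalent to the existence of the coupling.
\end{proof}

In the next two lemmas $(W_i,\Delta_i)$, $1\le i\le K$, are i.i.d.\ pairs. Here $W_i$ is a Brownian motion on $[0,1]$ and $|\Delta_i|\le d$ for a constant $d>0$. The dependence between $W_i$ and $\Delta_i$ is arbitrary. We write $W$ for the concatenation of the $W_i$, a Brownian motion on $[0,K]$.

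\begin{lemma}\label{endpoint}
Suppose $\E\Delta_i=0$ and $d\le\lambda^{-5}$. Put $U=W(K)+\sum_{i<K}\Delta_i$ and $v=\operatorname{Var}U$. Then $|\sqrt{v/K}-1|\le d$, and $U$ can be coupled with an $N(0,v)$ variable at distance at most $\lambda^4d$ outside a rare event.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality in $L^2$. Let $Y=W_1(1)+\Delta_1$, $M(z)=\E e^{zY}$ and $M_0(z)=e^{z^2\operatorname{Var}(Y)/2}$. For $|\operatorname{Re}z|\le1$, both $M(z)$ and $M_0(z)$ equal $e^{z^2/2}+\O(d|z|)$. So $\log(M/M_0)$ is analytic and $\O(d)$ on the unit disc, and it vanishes to third order at $0$. Hence
\begin{equation}\label{mgf}
\E e^{zU}=e^{z^2/2}M(z)^{K-1}=\exp\big(vz^2/2+\O(Kd|z|^3)\big),\qquad|z|\le\tfrac12 .
\end{equation}
In particular $\{|U|>\lambda\sqrt v\}$ is rare.

Let $\psi$ and $\varphi$ be the densities of $U$ and of $N(0,v)$. For $|t|\le\lambda\sqrt v$ put $a=t/v$ and $z=a+i\xi$. Then
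$$
\psi(t)-\varphi(t)=\frac1{2\pi}\int_{\mathbb R}e^{-zt}e^{z^2/2}\big(M(z)^{K-1}-M_0(z)^{K-1}\big)\,d\xi .
$$
For $|\xi|\le\frac14$, \eqref{mgf} bounds the integrand by $CKd(|a|^3+|\xi|^3)e^{-t^2/(2v)}e^{-v\xi^2/4}$. This range contributes at most $Cd\lambda^3K^{-1/2}\varphi(t)$.

For $|\xi|>\frac14$ the integrand is at most $CKd|z|e^{-\xi^2/2}\theta^{K-2}$, with $\theta=\max(|M(z)|,|M_0(z)|)$. If $|\xi|\le\lambda^4$, then $\theta\le e^{a^2/2-1/32}+C/\lambda\le0.99$. For all $\xi$ we have $\theta\le\max(M(a),M_0(a))\le e^{a^2}$, so $\theta^{K-2}\le e^{2\lambda^2}$. This range therefore contributes at most $de^{-\lambda^3}$.

It follows that $|\psi/\varphi-1|\le Cd\lambda^3K^{-1/2}$ for $|t|\le\lambda\sqrt v$, and Lemma~\ref{transport} applies.
\end{proof}

The next lemma is the main step. It shows that $K$ errors of size $d$ can be absorbed at the cost of only a logarithmic factor at the endpoint.

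\begin{lemma}\label{concat}
For every $s\ge0$ there are constants $m\in\mathbb R$, $s'\ge0$ and a Brownian motion $W'$ on $[0,K]$ such that, outside a rare event,
\begin{gather*}
\Big|sW(K)+\sum_{i\le K}\Delta_i-mK-s'W'(K)\Big|\le\lambda^9d,\\
\sup_{t\le K}|sW(t)-mt-s'W'(t)|\le3Kd .
\end{gather*}
\end{lemma}

\begin{proof}
Take $m=\E\Delta_1$. Centring at most doubles $d$, so it suffices to treat $m=0$ and to obtain the bounds $\lambda^8d$ and $Kd$.

Suppose first that $s\le\lambda^5d$. By Sakhanenko's theorem~\cite{Sak}, centred i.i.d.\ variables $Y_i$ with $|Y_i|\le b$ and variance $s'^2$ can be coupled with a Brownian motion $W'$ so that
$$
\E\exp\Big(\frac cb\max_{k\le K}\Big|\sum_{i\le k}Y_i-s'W'(k)\Big|\Big)\le1+\sqrt K .
$$
Apply this to $Y_i=sW_i(1)\one_{|W_i(1)|\le\lambda}+\Delta_i$ with $b=2\lambda^6d$ to get the first bound. The second holds because $s,s'\le2\lambda^5d$, while $|W|$ and $|W'|$ stay below $\lambda\sqrt K$ outside a rare event.

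In the remaining case we may rescale so that $s=1$ and $d\le\lambda^{-5}$.

\smallskip\noindent{\bf (I) The drift.}
We spread each $\Delta_i$, $i<K$, evenly over the later blocks. Put $b_k^0=\sum_{i<k}\Delta_i/(K-i)$. Let $b_k=b_k^0$ if $|b_k^0|\le\lambda d(K-k+1)^{-1/2}$, and $b_k=0$ otherwise. We have $\sum_{i<k}(K-i)^{-2}\le2/(K-k+1)$. So by Hoeffding's inequality, $b_k=b_k^0$ for all $k$ outside a rare event. Define
$$
V(t)=W(t)+\int_0^tb_{\lceil u\rceil}\,du,\qquad\rho=\exp\Big(-\sum_kb_kW_k(1)-\frac12\sum_kb_k^2\Big).
$$
Then $\|V-W\|_\infty\le2\lambda d\sqrt K$. Outside a rare event, $V(K)$ equals the variable $U$ of Lemma~\ref{endpoint}.

Since $b_k$ depends only on the first $k-1$ pairs, the Cameron-Martin formula, applied block by block, shows that $V$ is a Brownian motion under $\tilde\P=\rho\,\P$. We always have $\sum b_k^2\le2\lambda^3d^2$. Hence $\E\rho^2\le2$, and the exponential martingale inequality gives $\P(|\sum b_kW_k(1)|>\lambda^{5/2}d)\le2e^{-\lambda^2/4}$. So with $\vartheta=\lambda^3d$, the event $E=\{|\rho^{-1}-1|>\vartheta\}$ is rare under $\P$. By Cauchy-Schwarz it is also rare under $\tilde\P$.

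\smallskip\noindent{\bf (II) The bridge.}
As in~\cite{KMT}, we couple the interior of the path conditionally on its endpoint. Let $\omega(t)=V(t)-tV(K)/K$ and $\chi=\lfloor V(K)/d\rfloor$. Under $\tilde\P$, the path $\omega$ has the bridge law $\gamma$ and is independent of $\chi$. Put $p_j=\P(\chi=j)$, $\tilde p_j=\tilde\P(\chi=j)$ and $\eps_j=(\P+\tilde\P)(E\cap\{\chi=j\})$. Then
$$
|\P(\omega\in A,\chi=j)-\tilde p_j\gamma(A)|\le\vartheta\tilde p_j\gamma(A)+\eps_j .
$$
Taking for $A$ the whole space gives $|p_j-\tilde p_j|\le\vartheta\tilde p_j+\eps_j$, and so $\tilde p_j\le2(p_j+\eps_j)$. Hence
$$
|\P(\omega\in A,\chi=j)-p_j\gamma(A)|\le4\vartheta p_j\gamma(A)+3\eps_j .
$$
Apply Lemma~\ref{transport} conditionally on each value of $\chi$. We obtain a Brownian bridge $\omega'$, \emph{independent of $\chi$}, with $\|\omega-\omega'\|_\infty\le16\vartheta\sqrt K$ outside probability $3\sum_j\eps_j$. This exceptional event is rare.

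\smallskip\noindent{\bf (III) The endpoint.}
By Lemma~\ref{endpoint}, the law of $d\chi$ can be coupled with $N(0,v)$ at distance at most $2\lambda^4d$ outside a rare event. Generate the normal variable $Z$ of this coupling from $\chi$ and fresh randomness. Then $Z$ is independent of $\omega'$. With $s'=\sqrt{v/K}$, the process
$$
W'(t)=\omega'(t)+\frac{tZ}{s'K}
$$
is therefore a Brownian motion, and $s'W'(K)=Z$. Outside a rare event we have $|U+\Delta_K-Z|\le3\lambda^4d$ and
$$
\|W-s'W'\|_\infty\le\|W-V\|_\infty+\|\omega-\omega'\|_\infty+d\|\omega'\|_\infty+|V(K)-Z|\le\lambda^4d\sqrt K .
$$
These imply the required bounds.
\end{proof}

\begin{proposition}\label{array}
Fix an integer $J\ge1$, let $K\ge K_0(J)$ and $N=K^J$. Let $(G(i,j))_{i\le j}$ be a random array whose law is invariant under $(i,j)\mapsto(i+1,j+1)$, with $G(0,0)=0$ and $|G(0,1)|\le1$. Suppose that for each $0\le j\le N$:

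\noindent (a) $\max_{0\le i\le j\le k\le N}|G(i,j)+G(j,k)-G(i,k)|\le1$ outside probability $\eps$;

\noindent (b) the joint law of the subarrays with indices in $[0,j]$ and in $[j,N]$ is within $\eps$ of the product law in total variation.

\noindent Then there are constants $m\in\mathbb R$, $s\ge0$ and a Brownian motion $W$ with
$$
\P\Big(\max_{k\le N}|G(0,k)-mk-sW(k)|>K^3\Big)\le4N(\eps+e^{-c\lambda^2}).
$$
\end{proposition}

\begin{proof}
By induction on $j\le J$ we construct constants $m_j,s_j$ and a Brownian motion $W$ on $[0,K^j]$ with the following property. Outside probability $\pi_j$, the error $|G(0,k)-m_jk-s_jW(k)|$ is at most $e_j$ for all $k\le K^j$, and at most $d_j$ for $k=K^j$. We start with $m_0=s_0=\pi_0=0$ and $d_0=e_0=1$.

Let $L=K^j$. For $1\le i\le K$ consider the path $(G((i-1)L,(i-1)L+k))_{0\le k\le L}$. By (b) and (B1), these paths agree with $K$ independent copies outside probability $K\eps$. Attach to each copy, independently, a Brownian motion as in the induction hypothesis, and let $W$ be their concatenation. Let $\Delta_i$ be the signed endpoint error of the $i$th copy, replaced by $0$ if its modulus exceeds $d_j$. By (a), outside probability $K\pi_j+2K\eps$,
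\begin{gather*}
\Big|G(0,KL)-m_jKL-s_jW(KL)-\sum_i\Delta_i\Big|\le K,\\
\max_{k\le KL}|G(0,k)-m_jk-s_jW(k)|\le e_j+Kd_j+K .
\end{gather*}
After Brownian scaling, Lemma~\ref{concat} completes the step with
$$
d_{j+1}=\lambda^9d_j+K,\qquad e_{j+1}=e_j+4Kd_j+K,\qquad\pi_{j+1}=K\pi_j+2K\eps+e^{-c\lambda^2}.
$$
Thus $d_j\le(j+1)\lambda^{9j}K$. For large $K$ we get $e_J\le K^3$ and $\pi_J\le4N(\eps+e^{-c\lambda^2})$.
\end{proof}

We return to $F$, with $r>2$. Divide $F$, and with it $D$ and $\sigma$, by $C_0$. For large $y$, Lemma~\ref{cut} and Proposition~\ref{fluct} then give
\begin{gather}
\P\Big(\max_{-y^{2r}\le a\le0\le c\le y^{2r}}|D(a,0,c)|>y\Big)\le Cy^{1-r},\label{H1}\\
\P\Big(\max_{t\le L}|F(0,t)|>y\Big)\le L\Psi(y)\le CLy^{-r}\qquad(y\le L\le y^{3/2}).\label{H2}
\end{gather}
Since $r>2$, we can fix $\kappa$ with $1+\frac r2<\kappa<\frac23(r+1)$, and then $2<\kappa<r$. Fix $\eta>0$ so small that
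\begin{equation}\label{eta}
r\eta\le\tfrac14,\qquad\kappa+(2r+1)\eta\le r,\qquad\tfrac32\kappa-r+r\eta\le1-\tfrac\eta2 .
\end{equation}
Put $L_x=\lceil x^\kappa\rceil$ and $\tilde\Psi(x)=\Psi(x)+x^{-r-\eta}$.

\begin{proposition}\label{horizon}
For every large power of two $x$ there is a Brownian motion $W$ with
$$
\P\Big(\max_{t\le L_x}|F(0,t)-\sigma W(t)|>4x\Big)\le CL_x\tilde\Psi(x).
$$
\end{proposition}

\begin{proof}
We use the following fact twice. If $Z\sim N(m,s^2)$, $Z'\sim N(m',s'^2)$ and $\P(|Z-Z'|>\delta)\le\pi\le\frac18$, then
\begin{equation}\label{compare}
|m-m'|+|s-s'|\le C(\delta+s\pi).
\end{equation}
This follows by comparing the medians and the upper quartiles.

\smallskip\noindent{\bf (I) Truncation.}
Put $L=L_x$, $y=\lceil x^{1-\eta}\rceil$ and $\ell=\lceil x^{5/4}\rceil$. Fix $J>9\kappa/\eta$, and let $K=\lceil(L/\ell)^{1/J}\rceil$ and $N=K^J$. Then $L\le N\ell\le2L$ and $K^3\le x^{\eta/3}$. Define $\xi_i=F(i\ell,(i+1)\ell-y)$ and $\xi_i'=\xi_i\one_{|\xi_i|>y}$. Put $G(i,i)=0$ and
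$$
G(i,j)=F(i\ell,j\ell-y)-\sum_{i\le k<j}\xi_k'\qquad(i<j).
$$
Then $|G(0,1)|\le y$, and for $i<j<k$ the quantity $G(i,j)+G(j,k)-G(i,k)$ equals
$$
D(i\ell,j\ell-y,j\ell)+D(i\ell,j\ell,k\ell-y)-F(j\ell-y,j\ell).
$$
The subarrays on the two sides of $j$ depend on coordinates separated by a gap of length $y$. So by \eqref{H1} and \eqref{H2}, Proposition~\ref{array} applies to $G/(3y)$ with $\eps=Cy^{1-r}$. By \eqref{eta}, $N\eps\le CLx^{-r-\eta}$. We obtain $m_x,s_x$ and $W$ such that, outside probability $CLx^{-r-\eta}$,
$$
\max_{j\le N}|G(0,j)-m_xj\ell-s_xW(j\ell)|\le3yK^3 .
$$
The case $j=1$ and \eqref{compare} with $Z=0$ give $|m_x|\ell+s_x\sqrt\ell\le CyK^3$. In particular $m_x\to0$. Also, outside a probability smaller than any power of $1/x$, the path $m_xt+s_xW(t)$ oscillates by at most $CyK^3\log x$ on each interval $[j\ell,(j+1)\ell]$, $j<N$.

\smallskip\noindent{\bf (II) Removing the truncation.}
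Let $O_j=\max_{t\le\ell}|F(j\ell,j\ell+t)|$ and
$$
\mathcal E=\max_{t\le L}|F(0,t)-m_xt-s_xW(t)| .
$$
For $t\in[j\ell,(j+1)\ell]$, $j\ge1$, split $[0,t)$ at $j\ell-y$ and $j\ell$, and use \eqref{H1} and \eqref{H2} again. Since $CyK^3\log x\le x^{1-\eta/2}$, we find that outside probability $CLx^{-r-\eta}$,
$$
\mathcal E\le x^{1-\eta/2}+\sum_{j<N}|\xi_j'|+\max_{j<N}O_j\one_{O_j>y}.
$$
As $|\xi_j|\le O_j$, it follows from \eqref{H2} that
\begin{equation}\label{coarse}
\P(\mathcal E>x^{1-\eta/2})\le CLy^{-r}.
\end{equation}
By (B1) and \eqref{eta}, the probability that two of the $\xi_j'$ are nonzero is at most $N\beta(y)+C(Ly^{-r})^2\le CLx^{-r-\eta}$. Also $\P(\max_jO_j>x)\le2L\Psi(x)$. Therefore
\begin{equation}\label{fine}
\P(\mathcal E>3x)\le CL\tilde\Psi(x).
\end{equation}

\smallskip\noindent{\bf (III) The constants.}
Use \eqref{coarse} for $x$ and for $2x$, both at time $L_x$. By \eqref{compare} and \eqref{eta},
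$$
|m_x-m_{2x}|\,x^\kappa+|s_x-s_{2x}|\,x^{\kappa/2}\le C(1+s_x)x^{1-\eta/2}.
$$
Since $\kappa>2$, the $s_x$ are bounded and converge along powers of two. By \eqref{coarse} and the CLT, their limit is $\sigma$. Summing the geometric series gives $|m_x|L+|s_x-\sigma|\sqrt L\le Cx^{1-\eta/2}$. So replacing $(m_x,s_x)$ by $(0,\sigma)$ in \eqref{fine} adds an error of at most $x$, outside probability $Ce^{-cx^\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Choose $w_j\to\infty$ with $1\le w_j\le j$ and $\sum_jw_j2^{jr}\tilde\Psi(2^j)<\infty$. Divide the time axis into consecutive blocks as follows. For each $j\ge j_0$ in turn, with $j_0$ large and $x=2^j$, take $\lceil w_jx^r/L_x\rceil$ blocks of length $x+L_x$. Let $[t_{i-1},t_i]$ be the $i$th block and $x_i$ its value of $x$. Then
\begin{equation}\label{blocks}
x_i=o(t_{i-1}^{1/r}),\qquad t_i\le x_i^{2r},\qquad\sum_iL_{x_i}\tilde\Psi(x_i)<\infty,\qquad\sum_i\frac{x_i^2}{L_{x_i}}<\infty .
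\end{equation}
The last sum is at most $C\sum_jj2^{j(r+2-2\kappa)}$, which is finite because $2\kappa>r+2$.

Let $\mathcal G_i$ be generated by $\F_{t_i}$ and the auxiliary randomness used in the first $i$ blocks. By (B1), the path $(F(t_{i-1}+x_i,t))_{t_{i-1}+x_i\le t\le t_i}$ agrees outside probability $\beta(x_i)$ with a copy independent of $\mathcal G_{i-1}$. Attach to this copy the Brownian motion of Proposition~\ref{horizon}, and precede it by an independent Brownian piece of duration $x_i$. The resulting Brownian path on the $i$th block is $\mathcal G_i$-measurable and independent of $\mathcal G_{i-1}$. Let $W$ be the concatenation of these paths. By Proposition~\ref{horizon}, \eqref{H1} and \eqref{H2},
\begin{equation}\label{local}
\max_{t_{i-1}\le t\le t_i}\big|F(0,t)-F(0,t_{i-1})-\sigma(W(t)-W(t_{i-1}))\big|\le8x_i
\end{equation}
outside probability $C(L_{x_i}\tilde\Psi(x_i)+x_i^{1-r})\le CL_{x_i}\tilde\Psi(x_i)$. Hence almost surely \eqref{local} holds for all large $i$.

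If $\sigma=0$, then $F(0,n)$ is bounded in $L^{r-1}$ by Proposition~\ref{mart}. So $\P(|F(0,t_{i-1})|>x_i)\le Cx_i^{1-r}$ is summable, and \eqref{local} gives $F(0,n)=o(n^{1/r})$.

Suppose $\sigma>0$. Let $\Delta_i$ be the signed error in \eqref{local} at $t=t_i$, replaced by $0$ if its modulus exceeds $8x_i$, and let $\Delta_0=0$. Put $b(t)=\Delta_{i-1}/(t_i-t_{i-1})$ on the $i$th block, and
$$
V(t)=W(t)+\sigma^{-1}\int_0^tb(u)\,du .
$$
By \eqref{local} and \eqref{blocks}, $F(0,n)=\sigma V(n)+o(n^{1/r})$ almost surely.

On the $i$th block $b$ is $\mathcal G_{i-1}$-measurable, and by \eqref{blocks} $\int_0^\infty b^2$ is bounded by a constant. By Girsanov's theorem the law of $V$ on $[0,\infty)$ is therefore equivalent to Wiener measure. Under Wiener measure the increment paths on successive unit intervals have a trivial tail $\sigma$-algebra, so the two laws agree on it. By (B3) there is a Brownian motion $B$ such that $V-B$ is eventually constant. Hence $F(0,n)=\sigma B(n)+o(n^{1/r})$ almost surely.
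\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
Put $F(a,b)=\sum_{a\le k<b}X_k$, $\phi_k=1+|X_k|$ and $\bar f=X_0$. All defects vanish, so Lemma~\ref{cut} is trivial and $D_n=0$. The remaining uses of \eqref{erase} are the bound on $F-F^*$ in Proposition~\ref{mart} and the bound on cells in Proposition~\ref{fluct}. Both now follow from \eqref{gap} and $|F(0,t)|\le\sum_{0\le i<k_y}\phi_i$ for $t\le k_y$. The rest of Sections~\ref{variance} and~\ref{proof} is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
Put $r^*=w(p+1)/(w+p)$. Then $\delta^*=\frac12-\frac1{r^*}$ and $r^*<w$, and $r^*>2$ exactly when $p>\frac w{w-2}$. For $r<w$, H\"older's inequality gives $\int_0^{\beta(k)}Q^r\le Ck^{-p(1-r/w)}$. So $(C_r)$ holds if $r-1<p(1-r/w)$, that is, if $r<r^*$.

For the negative statements apply Proposition~\ref{sharp} with $r=r^*$. If $w=\infty$, take $Q_0=1$. Otherwise take
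$$
Q_0(u)=Cu^{-1/w}\big(w+\log(1/u)\big)^{-1/r^*}
$$
with $C$ large. Then $Q_0\in L^w$ because $w>r^*$, so $K_w(\A)<\infty$. The integral in Proposition~\ref{sharp} diverges because $\frac{r^*-1}p+\frac{r^*}w=1$.
\end{proof}

\end{document}
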